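\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathfrak V}
\newcommand{\T}{\mathcal T}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lie}[1]{\mathcal L_{#1}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\vt}{\vartheta}

\title{On generating operators for long brackets\\ of arbitrary order}
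\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}\footnotesize
\noindent Khudaverdian and Voronov proved that a binary bracket in the
algebra of densities has a canonical generating operator of the second
order, and asked what happens in higher orders. We answer this for every
order $k$, every weight $\la$ and every dimension $p|q$. Self-adjoint
operators of any order that annihilate constants correspond to brackets
obeying the Leibniz rule under the integral sign. For $k\geq3$, a canonical
generating operator for $k$-ary brackets exists precisely in the following
cases: dimension $1|0$ with $k=3$, $\la\neq2$; dimensions $0|1$ and $0|2$;
dimension $0|3$ with $k=3$, $\la=-1$ or with $k\geq4$, $\la\neq0$. If a
projective class of connections may be used, the only obstructed cases are
$p-q=1$ with $k\geq4$ or $(k,\la)=(3,2)$. As a by-product, we construct a
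natural projectively invariant quantization of all orders in
superdimension $-1$, and show that no formula polynomial in the jets of the
connection gives one in superdimension $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

A differential operator on functions cannot be recovered from its principal
symbol. Khudaverdian and Voronov~\cite{KV}, motivated by the
Batalin--Vilkovisky formalism, found that in the second order this defect
disappears when functions on a supermanifold $M$ are replaced by the algebra
$\V(M)$ of densities of all weights. Their main theorem says that every
symmetric bi-derivation of $\V(M)$, a \emph{long bracket}, is generated by
exactly one operator $\D$ with $\D^*=\D$ and $\D(1)=0$. This operator, the
\emph{canonical pencil}, requires no structure on $M$.

In the last section of~\cite{KV} they raised the problem of extending this
correspondence to higher orders, and suggested looking for a relation with
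projective connections. The principal symbol of an operator of order $k$ is
a $k$-ary long bracket. When can such a bracket be given a generating
operator by a formula that is valid in all coordinate systems? If it cannot,
does a projective class of connections help?

Let us recall what is known. On an ordinary manifold, the canonical pencil
accounts for the isomorphisms of Duval and Ovsienko~\cite{DO} between the
modules of second order operators on densities of different weights.
Lecomte, Mathonet and Tousset~\cite{LMT} showed that in dimension $\geq2$
and order $\geq3$ the modules for two different weights are isomorphic only
if the weights are conjugate. On the line, Gargoubi and Ovsienko~\cite{GO}
found that the isomorphisms survive in order $3$ and disappear in order $4$;
see~\cite{Ga} for operators of non-zero weight. Biggs and
Khudaverdian~\cite{BK1,BK2} translated such results into the language of
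pencils and described the pencil liftings of weight zero that are equivariant
under volume-preserving or projective vector fields. For ordinary manifolds
and weight zero, the negative answers to our first question can be deduced
from~\cite{LMT,GO}.

As for the second question, the projectively equivariant quantization of
Lecomte and Ovsienko~\cite{LO} was carried over to curved manifolds by
Bordemann~\cite{Bo} by means of the Thomas connection~\cite{Th}; see also
Fox~\cite{Fox}. George~\cite{Ge} constructed the Thomas connection on
supermanifolds of dimension $p|q$ and related it to the canonical pencil.
Leuther and Radoux~\cite{LR} used it to quantize symbols of all orders.
These constructions require $p-q\neq\pm1$. The flat case was treated in all
superdimensions by Mathonet and Radoux~\cite{MR}.

Our results are as follows.

First, the theorem of~\cite{KV} holds for operators of any order, with no
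structure on $M$, once the Leibniz rule for the binary bracket is required
only under the integral sign (Theorem~\ref{thmweak}). This is elementary.
The real problem is to pass to multi-derivations, which are tensorial data.

Second, we list all $(k,\la,p|q)$ for which $k$-ary long brackets of weight
$\la$ have a canonical generating operator (Theorem~\ref{thmcanon}). Beyond
$k\leq2$, the list contains a cubic pencil on the line, which passes through
the Grozman operator, and pencils of every order in dimension $0|3$. We also
show that, outside three small dimensions, the conditions $\D^*=\D$ and
$\D(1)=0$ of~\cite{KV} follow from independence of coordinates alone.

Third, we give the corresponding complete list when a projective class is
allowed (Theorem~\ref{thmproj}). For $p-q\neq\pm1$ the existence is an
application of the Thomas connection in the manner of~\cite{Bo,Ge,LR}. What
is new is the solution in the two superdimensions where that connection is
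unavailable. For $p-q=-1$ everything exists. For $p-q=1$ the answer is the
same as on the line. Hence for $p-q\neq1$ a projective class identifies the
self-adjoint operators of order $\leq2m$ annihilating constants with the
sequences of long brackets of arities $2,4,\dots,2m$
(Theorem~\ref{thmcorr}). The case $m=1$ is the theorem of~\cite{KV}.

The paper is organized as follows. In Section~\ref{secoper} we discuss
operators and brackets and restate the problem in terms of bidifferential
currents. In Section~\ref{seccanon} we classify canonical pencils.
Section~\ref{secproj} deals with projective classes, and
Section~\ref{secappl} contains applications.

\section{Operators of arbitrary order and long brackets}\label{secoper}

\subsection{Densities and symbols}

Let $M$ be a supermanifold of dimension $p|q\neq0|0$. Put $n=p-q$ and
$V=\RR^{p|q}$. We allow all objects, including changes of coordinates, to
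depend on auxiliary odd constants. It is then enough to write multilinear
formulae for even arguments, and we do so. They cover odd operators and odd
brackets as well, with the signs supplied by the usual rule. As
in~\cite{KV}, we disregard questions of orientation.

A density of weight $\mu$ is written as $f(x)t^\mu$, where $t=Dx$. Finite
sums of densities form the algebra $\V(M)$. Its elements are functions on
the extended manifold $\hat M$ with coordinates $x^A,t$, and $\hat w=t\p_t$
is the weight operator. The scalar product $\langle f,g\rangle$ equals
$\int_Mfg$ if the weights add up to $1$, and zero otherwise. (One of the
factors is assumed to have compact support.) A vector field $X$ on $M$ acts
by $\lie X=X+(\dv X)\,\hat w$, where $\dv$ is the coordinate divergence.

An operator of weight $\la$ and order $\leq k$ in $\V(M)$ is locally $t^\la$
times a polynomial of degree $\leq k$ in $\p_A$ and $\hat w$ with
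coefficients depending on $x$. Its principal symbol is a function on
$T^*\hat M$,
\begin{equation}\label{eqsymbol}
 S=t^\la\sum_{j=0}^k S_j(x,\pi)\,w^{k-j}.
\end{equation}
Here $\pi_A$ and $w$ are the symbols of $\p_A$ and $\hat w$, and $S_j$ is
homogeneous of degree $j$ in $\pi$. To give $S$ is the same as to give the
symmetric multi-derivation
$\{f_1;\dots;f_k\}=[\dots[\D,f_1],\dots,f_k]$ of $\V(M)$. We call either
object a \emph{$k$-ary long bracket of weight $\la$} and say that $\D$
\emph{generates} it.

\subsection{Equivalence between operators and weak brackets}

\begin{de}
A \emph{weak bracket} of weight $\la$ is a symmetric bidifferential operator
$B$ of weight $\la$ in $\V(M)$ such that
\begin{equation}\label{eqweak}
 \bigl\langle B(f,gh)-B(f,g)\,h-g\,B(f,h),\,1\bigr\rangle=0
\end{equation}
for all compactly supported $f,g,h$.
\end{de}

Every binary long bracket is a weak bracket.

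\begin{thm}\label{thmweak}
The formula
\begin{equation}\label{eqgen}
 B(f,g)=\D(fg)-\D f\cdot g-f\cdot\D g
\end{equation}
gives a one-to-one correspondence between the weak brackets of weight $\la$
and the operators of weight $\la$, of arbitrary order, that satisfy
$\D^*=\D$ and $\D(1)=0$. The operator is recovered from
\begin{equation}\label{eqrecover}
 \langle\D f,g\rangle=-\tfrac12\,\langle B(f,g),1\rangle .
\end{equation}
\end{thm}

\begin{proof}
For a self-adjoint $\D$, formula~\eqref{eqgen} is equivalent to
\begin{equation}\label{eqkoszul}
 \langle B(f,g),h\rangle
 =\langle\D h,fg\rangle-\langle\D f,gh\rangle-\langle\D g,fh\rangle .
\end{equation}
Taking $h=1$, we see that in the presence of~\eqref{eqgen} the
identity~\eqref{eqrecover} is equivalent to $\D(1)=0$.
Symmetrizing~\eqref{eqkoszul} in $g,h$ gives
\begin{equation}\label{eqweak2}
 \langle B(f,g),h\rangle+\langle B(f,h),g\rangle=-2\langle\D f,gh\rangle ,
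\end{equation}
which is~\eqref{eqweak} in view of~\eqref{eqrecover}.

Conversely, let $B$ be a weak bracket. By integration by parts,
\eqref{eqrecover} defines a differential operator $\D$, and $\D$ is
self-adjoint because $B$ is symmetric. Now~\eqref{eqweak}
becomes~\eqref{eqweak2}. Add the versions of~\eqref{eqweak2} with $f$ and
with $g$ in the distinguished position, and subtract the version with $h$
there. The result is~\eqref{eqkoszul}. Hence~\eqref{eqgen} holds, and then
$\D(1)=0$.
\end{proof}

Formula~\eqref{eqrecover} is used in~\cite{KV} for the second order. It is
also the familiar relation between a symmetric generator and its
\emph{carr\'e du champ}~\cite{BGL}.

\subsection{Generating rules and currents}\label{subseccurr}

Weak brackets are not tensors. Let us formulate precisely the problem of
generating the tensorial objects~\eqref{eqsymbol}.

\begin{de}\label{derule}
A \emph{canonical rule} of order $k$ and weight $\la$ in dimension $p|q$ is
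a parity-preserving formula
\begin{equation}\label{eqrule}
 Q(S)=t^\la\Bigl(\sum_jS_j(x,\p)\,\hat w^{k-j}
 +\text{terms of order}<k\Bigr)
\end{equation}
that gives the same operator in all coordinate systems. The coefficients of
the lower terms are real linear combinations of finitely many partial
derivatives (of order $\geq 0$) of the coefficients of $S$.

In a \emph{projective rule}, the coefficients of these linear combinations
may be polynomials in the jets of a symmetric linear connection $\G$. The
operator must be independent of coordinates and unchanged under
\begin{equation}\label{eqprojchange}
 \G'(u,v)=\G(u,v)+\f(u)\,v+\f(v)\,u
\end{equation}
for every $1$-form $\f$.
\end{de}

Nothing is gained by allowing polynomial dependence on the jets of $S$, since
the linear part of such a formula is a rule. Self-adjointness costs nothing
either.

\begin{lm}\label{lmnorm}
If a canonical (projective) rule of order $k$ exists, then there is one with
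$Q(S)^*=(-1)^kQ(S)$ and, for even $k\geq2$, with $Q(S)(1)=0$.
\end{lm}

\begin{proof}
Replace $Q(S)$ by $\frac12\bigl(Q(S)+(-1)^kQ(S)^*\bigr)$. For even $k\geq2$,
subtract from the result its value on $1$.
\end{proof}

It is convenient to move all the derivatives off $S$. From now on $f$ and $g$
are densities of weights
\[
 \mu\quad\text{and}\quad\nu=1-\la-\mu ,
\]
where $\la$ is fixed and $\mu$ is a variable. Symmetric covariant tensors on
$\hat M$ are polynomials in $z^A=dx^A$ and $\tau=dt/t$. They pair with
symbols by $S\cdot J=S(x,\p_z,\p_\tau)J$. Integrating by parts, we get
\begin{equation}\label{eqcurrent}
 \langle Q(S)f,g\rangle=\int_MS\cdot J(f,g)
\end{equation}
for a unique bidifferential operator $J$. It depends polynomially on $\mu$
and takes values in symmetric tensors of rank $k$ and weight $1-\la$. We call
$J$ the \emph{current} of $Q$. Conversely, any such $J$ defines a formula
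$Q$ by~\eqref{eqcurrent}, and $Q$ is invariant under a change of coordinates
or of connection if and only if $J$ is.

Let $a$ and $b$ denote the operator $z^A\p_A$ applied to $f$ and to $g$
respectively. Thus $a^rb^s$ stands for
$(z^A\p_A)^rf\cdot(z^A\p_A)^sg$. By the \emph{order} of a term of $J$ we mean
its degree in $\mu,\nu$ plus the number of derivatives of $f$ and $g$.
Integration by parts shows that $Q$ has the form~\eqref{eqrule} whenever the
following holds:
\begin{equation}\label{eqtop}
 \parbox{0.82\textwidth}{$J$ has order $\leq k$, and its part of order $k$
 turns into $(a+\mu\tau)^k/k!$ under the substitution $b=-a$, $\nu=-\mu$.}
\end{equation}

\begin{ex}\label{exlow}
The currents
\[
 fg,\qquad g\,df=a+\mu\tau,\qquad
 -\tfrac12\,df\,dg=-\tfrac12(a+\mu\tau)(b+\nu\tau),
\]
where $d$ is the differential on $\hat M$, define canonical rules of orders
$0$, $1$ and $2$. The last one is self-adjoint and annihilates constants, so
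it is the canonical pencil of~\cite{KV}.
\end{ex}

\section{Canonical pencils of higher order}\label{seccanon}

In this section we prove the following classification.

\begin{thm}\label{thmcanon}
A canonical rule of order $k$ and weight $\la$ in dimension $p|q$ exists if
and only if one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $k\leq2$;
\item[\textup{(b)}] $p|q=1|0$, $k=3$ and $\la\neq2$;
\item[\textup{(c)}] $p|q=0|1$ or $0|2$;
\item[\textup{(d)}] $p|q=0|3$, $k=3$ and $\la=-1$;
\item[\textup{(e)}] $p|q=0|3$, $k\geq4$ and $\la\neq0$.
\end{enumerate}
The rule is unique in cases \textup{(b)} and \textup{(d)}. It is also unique
for $k=2$ in every dimension other than $1|0$, $0|1$, $0|2$.
\end{thm}

Case (a) is Example~\ref{exlow}. In case (c) we have $S_j=0$ for $j>2$. So
for $k\geq2$ we can write $S=w^{k-2}S'$ with a unique binary long bracket
$S'$, and the canonical pencil of $S'$ composed with $\hat w^{k-2}$ generates
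$S$. For the rest we need to write the invariance condition explicitly.

\subsection{The invariance equation}

Let $J$ be the current of a canonical rule. Its coefficient at $\tau^{k-j}$
is given by $\gl(V)$-equivariant maps $S^rV^*\otimes S^sV^*\to S^jV^*$,
because the density factors on the two sides cancel. Equivariance under the
identity matrix forces $r+s=j$. Every equivariant endomorphism of
$(V^*)^{\otimes j}$ is a linear combination of permutations~\cite{Se,BR}, so
each of these maps is a multiple of the symmetric product. Hence
\begin{equation}\label{eqW}
 J=\sum_{j=0}^kW_j(a,b)\,\frac{\tau^{k-j}}{(k-j)!},
\end{equation}
where $W_j$ is a homogeneous polynomial of degree $j$ with coefficients in
$\RR[\mu]$. If $p=0$, only the terms with $j\leq q$ occur.

Under the integral~\eqref{eqcurrent}, $e=a+b$ becomes a derivative of $S$.
So a monomial $\mu^ra^ie^{j-i}$ in $W_j$ contributes to $Q(S)$ a term of
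degree $i$ in $\p$ and degree $r$ in $\hat w$, whose coefficient is a non-zero
multiple of the $(j-i)$-fold divergence of $S_j$. Different monomials cannot
cancel. Therefore $Q$ has the form~\eqref{eqrule} if and only if, for all $j$
that occur,
\begin{equation}\label{eqsymbcond}
 W_j(a,e-a)=\frac{\mu^{k-j}a^j}{j!}
 +\text{terms of degree $<k$ in $(\mu,a)$}.
\end{equation}

A current~\eqref{eqW} is invariant under all affine changes of coordinates.
So it is canonical if and only if
\begin{equation}\label{eqinv}
 J(\lie Xf,g)+J(f,\lie Xg)-\lie XJ(f,g)=0
\end{equation}
for all vector fields $X$. Here $\lie Xz^A=z^B\p_BX^A$ and
$\lie X\tau=z^B\p_B\dv X$. It suffices to test~\eqref{eqinv} at $x=0$ on the
generating functions of jets
\[
 f=\exp(\xi(x))\,t^\mu,\qquad g=\exp(\eta(x))\,t^\nu,\qquad
 X=\exp(\zeta(x))\,v,
\]
where $\xi,\eta,\zeta$ are constant even covectors and $v$ is a constant even
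vector. Then $a=\xi(z)$ and $b=\eta(z)$. Put $c=\zeta(z)$, and write
$da,db,dc$ for $\xi(v),\eta(v),\zeta(v)$. At $x=0$ we have $\dv X=dc$,
$\lie Xz=cv$ and $\lie X\tau=c\,dc$. The coefficient of
$\tau^{k-j}/(k-j)!$ in~\eqref{eqinv} is
\begin{multline*}
 W_j(a+c,b)(da+\mu\,dc)+W_j(a,b+c)(db+\nu\,dc)\\
 -W_j\cdot\bigl(da+db+(\mu+\nu)\,dc\bigr)
 -c\,(\p_aW_j\,da+\p_bW_j\,db)-c\,W_{j-1}\,dc ,
\end{multline*}
where $W_{-1}=0$. With $\delta_aW=W(a+c,b)-W(a,b)$ and
$\delta_bW=W(a,b+c)-W(a,b)$, this is
\begin{multline}\label{eqomega}
 \omega_j=(\delta_aW_j-c\,\p_aW_j)\,da+(\delta_bW_j-c\,\p_bW_j)\,db\\
 +(\mu\,\delta_aW_j+\nu\,\delta_bW_j-c\,W_{j-1})\,dc .
\end{multline}

We regard $\omega_j$ as a $1$-form on $\RR^3$. Note that it does not depend
on $p|q$. Let us say that a form on $\RR^3$ \emph{vanishes on $V$} if its
pull-back under every even linear map $(\xi,\eta,\zeta)\colon V\to\RR^3$ is
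zero. We have shown that \emph{$J$ is invariant if and only if all $\omega_j$
vanish on $V$}. This is automatic for $j=0$, and for $j>q$ when $p=0$. Let
$E$ be the Euler vector field on $\RR^3$.

\begin{lm}\label{lmvanish}
Let $\omega$ be a $1$-form on $\RR^3$ whose coefficients are homogeneous
polynomials of degree $j\geq1$. The vanishing of $\omega$ on $V$ is
equivalent to
\begin{enumerate}
\item[\textup{(1)}] $i_E\omega=0$, if $p|q=1|0$;
\item[\textup{(2)}] $d\omega=0$, if $p|q=0|j$;
\item[\textup{(3)}] $\omega=0$, if $p\geq1$ and $p+q\geq2$, or if $p=0$ and
$q>j$.
\end{enumerate}
\end{lm}

\begin{proof}
By the Pieri rule, the space of such forms is the sum of two non-isomorphic
irreducible $GL(3)$-modules. They are $\ker d$ and $\ker i_E$, generated
respectively by
\[
 \omega'=a^j\,da,\qquad \omega''=a^{j-1}(a\,db-b\,da).
\]
The forms vanishing on $V$ make up a submodule, so it is enough to examine
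these two.

The form $\omega'$ vanishes on $V$ if and only if $S^{j+1}V=0$, that is,
$p=0$ and $q\leq j$. The form $\omega''$ vanishes on $\RR^{1|0}$. If $p\geq1$
and $p+q\geq2$, it does not vanish: take for $a$ an even coordinate and for
$b$ a non-zero multiple of another coordinate. If $p=0$ and $q\geq j$, take
$a=\xi_1z^1+\dots+\xi_jz^j$ and $b=\eta_1 z^1$ with independent odd constants
$\xi_i,\eta_1$. Then the value of $\omega''$ on $v$ is
\[
 \bigl(j!+(j-1)!\bigr)\,(\xi_1z^1)\cdots(\xi_jz^j)\,\eta_1 v^1\neq0 .
 \qedhere
\]
\end{proof}

\subsection{Rigidity of the second order}

Suppose that $k\geq2$ and $p|q\neq1|0,\,0|1,\,0|2$. By Lemma~\ref{lmvanish},
$\omega_1=\omega_2=0$. The coefficients of $da$ and $db$ in~\eqref{eqomega}
vanish exactly when
\begin{equation}\label{eqaffine}
 \p_a^2W_j=\p_b^2W_j=0 .
\end{equation}
Hence $W_2=h\,ab$ for a polynomial $h(\mu)$. The coefficients of $dc$ then
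determine $W_1$ and $W_0$. The general solution of $\omega_1=\omega_2=0$ is
\begin{equation}\label{eqlow}
 W_2=h\,ab,\qquad W_1=h\,(\nu a+\mu b),\qquad W_0=2h\,\mu\nu .
\end{equation}
For $j\leq2$, condition~\eqref{eqsymbcond} amounts to
\begin{equation}\label{eqh}
 h=-\tfrac12\,\mu^{k-2}+\text{lower powers of }\mu .
\end{equation}
For $k=2$ we get $J=-\frac12\,df\,dg$. This proves the last assertion of
Theorem~\ref{thmcanon}.

Now let $k\geq3$ and exclude also the dimension $0|3$. Then $\omega_3=0$. A
cubic form satisfying~\eqref{eqaffine} is zero, and $W_3=0$
contradicts~\eqref{eqsymbcond}. So there is no canonical rule. In fact, volume
forms do not remove this obstruction.

\begin{prop}
Let $k\geq3$ and $p|q\neq1|0,\,0|1,\,0|2,\,0|3$. There is no
coordinate-independent formula~\eqref{eqrule} even if its coefficients may
depend polynomially on the jets of any number of connections in $\Vol M$,
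flat or not.
\end{prop}

\begin{proof}
Take all the connections to be zero in a given coordinate system. The
resulting current is affinely invariant, so it has the form~\eqref{eqW}. It
satisfies~\eqref{eqinv} whenever $\dv X=0$. Write $V=V'\oplus V''$ with $V'$
of dimension $1|0$ or $0|3$ and $V''\neq0$. Take $z\in V'$, $v\in V''$ and
$\zeta|_{V''}=0$. Then $dc=0$, while $da$ and $db$ vary independently of each
other and of $a,b,c$. So the coefficients of $da$ and $db$ in $\omega_3$
vanish on $V'$. Cubic forms on $\RR^3$ make up an irreducible module, and
$a^3$ does not vanish on $V'$. Hence these coefficients are zero, and again
$W_3=0$.
\end{proof}

\subsection{The line}\label{subsecline}

In dimension $1|0$, Taylor's formula gives
$i_E\omega_j=\sum_{i\geq1}c^{i+1}L_iW_j-c^2W_{j-1}$, where
\begin{equation}\label{eqL}
 L_i(a^rb^s)=\left[\tbinom r{i+1}+\mu\tbinom ri\right]a^{r-i}b^s
 +\left[\tbinom s{i+1}+\nu\tbinom si\right]a^rb^{s-i}.
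\end{equation}
So invariance means that
\begin{equation}\label{eqline}
 L_1W_j=W_{j-1},\qquad L_iW_j=0\quad(i\geq2).
\end{equation}
We solve these equations over the field $\RR(\mu)$, in which $\mu$, $\nu$ and
$\nu-\mu$ are non-zero.

Let $k\geq4$ and $W_4=\sum u_ia^ib^{4-i}$. The equations $L_4W_4=L_3W_4=0$
read
\[
 \mu u_4+\nu u_0=0,\qquad(1+4\mu)u_4+\nu u_1=0,\qquad
 \mu u_3+(1+4\nu)u_0=0 .
\]
Thus $(u_4,u_3,u_1,u_0)=\kappa\,(\nu,\,1+4\nu,\,-1-4\mu,\,-\mu)$ for some
$\kappa$. The coefficient of $ab$ in $L_2W_4$ is
\[
 (1+3\mu)u_3+(1+3\nu)u_1=(\nu-\mu)\kappa ,
\]
so $\kappa=0$. The coefficient of $a^2$ is $(4+6\mu)u_4+\nu u_2$, so $u_2=0$
too. Hence $W_4=0$, contrary to~\eqref{eqsymbcond}.

Let $k=3$ and $W_3=\sum u_ia^ib^{3-i}$. The equations $L_3W_3=L_2W_3=0$ read
\[
 \mu u_3+\nu u_0=0,\qquad(1+3\mu)u_3+\nu u_1=0,\qquad
 \mu u_2+(1+3\nu)u_0=0 .
\]
Their general solution is
\begin{equation}\label{eqW3}
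 W_3=\kappa\bigl(\nu a^3+(1+3\nu)a^2b-(1+3\mu)ab^2-\mu b^3\bigr).
\end{equation}
We find $W_3(a,-a)=2(\la-2)\kappa\,a^3$, and by~\eqref{eqsymbcond} this must
equal $a^3/6$. So $\la\neq2$ and $\kappa=\frac1{12(\la-2)}$. Applying $L_1$
repeatedly, we obtain
\begin{equation}\label{eqW210}
\begin{aligned}
 W_2&=\kappa\bigl((7-3\la)(\nu a^2-\mu b^2)+(\nu-\mu)ab\bigr),\\
 W_1&=-\tfrac16\bigl(\nu(2+3\mu)a-\mu(2+3\nu)b\bigr),\\
 W_0&=\tfrac12\,\mu\nu(\nu-\mu).
\end{aligned}
\end{equation}
The only remaining equation, $L_2W_2=0$, holds. Under $b=-a$, $\nu=-\mu$, the
parts of order $3$ in $W_2,W_1,W_0$ become $\mu a^2/2$, $\mu^2a$, $\mu^3$,
as~\eqref{eqtop} requires. This proves Theorem~\ref{thmcanon} on the line.

Let us write out the resulting \emph{canonical cubic pencil}. For
$S=t^\la\sum s_j\pi^jw^{3-j}$ its value on densities of weight $\mu$ is
\begin{equation}\label{eqcubic}
\begin{aligned}
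 \D_\mu={}&\frac{\nu\,s_3\p^3-(1+3\nu)\,\p s_3\p^2
   -(1+3\mu)\,\p^2s_3\p+\mu\,\p^3s_3}{2(\la-2)}\\
 &+\frac{(7-3\la)(\nu\,s_2\p^2-\mu\,\p^2s_2)+(\mu-\nu)\,\p s_2\p}{6(\la-2)}\\
 &-\frac{\nu(2+3\mu)\,s_1\p+\mu(2+3\nu)\,\p s_1}{6}
   +\frac{\mu\nu(\nu-\mu)}2\,s_0 ,
\end{aligned}
\end{equation}
where all products are compositions of operators. It satisfies $\D^*=-\D$ and
$\D(1)=0$, although neither condition was imposed.

\begin{ex}
Let $\la=\frac73$ and $\mu=\nu=-\frac23$. Then $W_2=W_1=W_0=0$, and $W_3$ is
proportional to
\[
 2(f'''g-fg''')+3(f''g'-f'g'').
\]
This is the exceptional invariant operator of Grozman~\cite{Gr}. Thus his
operator is a member of a two-parameter family of invariant currents, which
take values in tensors on $\hat M$.
\end{ex}

\begin{ex}
Let $\la=0$. The map $S\mapsto\D_\mu$ is triangular with diagonal entries
$j!\,W_j(1,-1)$. These vanish only at $\mu=0$, $1$, $\frac12$ and
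$\frac12\pm\frac{\sqrt{21}}6$. For all other weights the modules of third
order operators are therefore isomorphic to the module of ternary long
brackets. This recovers the isomorphisms of~\cite{GO}, with their five
critical weights.
\end{ex}

\subsection{Dimension $0|3$}

Let $p|q=0|3$ and $k\geq3$. By Lemma~\ref{lmvanish}, the conditions for a
canonical rule are~\eqref{eqlow}, \eqref{eqh}, the equation $d\omega_3=0$,
and~\eqref{eqsymbcond} for $j=3$. For $W_3=\sum u_ia^ib^{3-i}$ we have
$\omega_3=F\,da+G\,db+K\,dc$ with
\begin{gather*}
 F=c^2(3u_3a+u_2b)+u_3c^3,\qquad G=c^2(u_1a+3u_0b)+u_0c^3,\\
 K=\mu(F+c\,\p_aW_3)+\nu(G+c\,\p_bW_3)-h\,abc .
\end{gather*}
The equation $\p_bF=\p_aG$ says that $u_1=u_2$. Denote this polynomial by
$u$. The equations $\p_cF=\p_aK$ and $\p_cG=\p_bK$ then reduce to
\begin{equation}\label{eq03}
 3(1-\mu)u_3=\nu u,\qquad3(1-\nu)u_0=\mu u,\qquad h=-2\la u .
\end{equation}
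Since $h\neq0$, we must have $\la\neq0$. At $\mu=1$ we have $\nu=-\la\neq0$,
and at $\nu=1$ we have $\mu=-\la\neq0$. So~\eqref{eq03} implies
\begin{equation}\label{eqroots}
 h(1)=h(-\la)=0 .
\end{equation}

Conversely, let $\la\neq0$ and let $h$ satisfy~\eqref{eqh}
and~\eqref{eqroots}. Then~\eqref{eq03} has the unique solution
\begin{equation}\label{eqW03}
 W_3=\frac h6\left(\frac{a^3}{1-\mu}+\frac{b^3}{1-\nu}
 -\frac{(a+b)^3}{\la}\right),
\end{equation}
which is polynomial in $\mu$. After the substitution $b=e-a$, the last term
has degree $k-2$ in $(\mu,a)$. Each of the first two has leading part
$\mu^{k-3}a^3/12$. So~\eqref{eqsymbcond} holds.

Hence, for $\la\neq0$, \emph{canonical rules in dimension $0|3$ correspond to
the polynomials $h$ satisfying~\eqref{eqh} and~\eqref{eqroots}}. For $k\geq4$
such polynomials always exist. For $k=3$ one exists only if $\la=-1$, and then
$h=\frac12(1-\mu)$. The proof of Theorem~\ref{thmcanon} is complete.

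\section{Projective classes and generating operators}\label{secproj}

With a projective class at our disposal, the answer depends only on the
superdimension $n=p-q$.

\begin{thm}\label{thmproj}
If $n\neq1$, projective rules exist for all orders $k$ and all weights $\la$.
If $n=1$, a projective rule exists if and only if $k\leq2$, or $k=3$ and
$\la\neq2$.
\end{thm}

\subsection{An invariant derivation}\label{subsecder}

Let $\T=\bigoplus\T^j_\mu$ be the algebra of symmetric covariant tensor
densities on $M$, where $j$ is the rank and $\mu$ is the weight. We write its
elements as polynomials in $z$. A symmetric connection defines the
symmetrized covariant derivative
\[
 \nabla=z^A\frac{\p}{\p x^A}-\G^A(z,z)\frac{\p}{\p z^A}+\gamma\,\hat w,
 \qquad\gamma=-\str\G(z,\cdot\,),
\]
which is a derivation of $\T$. It also defines the $1$-form
$\vt=\tau-\gamma$ on $\hat M$, for which $df=\nabla f+\mu\vt f$. The symmetric
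covariant tensors on $\hat M$ make up the algebra $\T[\vt]$.

Let $H$ be the derivation of $\T$ equal to $2j+(n+1)\mu$ on $\T^j_\mu$. Let
$\Ric\in\T^2_0$ be the supertrace of $u\mapsto R(u,z)z$, where $R$ is the
curvature. Under the change~\eqref{eqprojchange},
\begin{equation}\label{eqchange}
\begin{gathered}
 \nabla'=\nabla-\f H,\qquad\vt'=\vt+(n+1)\f,\\
 \Ric'=\Ric-(n-1)(\nabla\f-\f^2).
\end{gathered}
\end{equation}
The first two formulae are immediate. The third is the supertrace in $u$ of
\[
 R'(u,z)z-R(u,z)z=-(\nabla\f-\f^2)\,u
 +\bigl(2(\nabla_u\f)(z)-(\nabla_z\f)(u)-\f(u)\f(z)\bigr)z .
\]

Suppose that $n\neq1$ and put $P=\Ric/(n-1)$, so that
\begin{equation}\label{eqP}
 P'=P-\nabla\f+\f^2 .
\end{equation}
Adjoin to $\T$ an even variable $y$, and let it transform as $y'=y+\f$ under
a change of connection. Set $Hy=2y$ and define a derivation $D$ of $\T[y]$ by
\[
 DT=\nabla T+y\,HT\quad(T\in\T),\qquad Dy=y^2-P .
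\]

\begin{lm}\label{lmD}
The derivation $D$ depends only on the projective class, and $[\p_y,D]=H$.
\end{lm}

\begin{proof}
We have $\nabla'T+y'HT=\nabla T+yHT$ and
\[
 Dy'=y^2-P+\nabla\f+2y\f=(y')^2-P' .
\]
The derivations $[\p_y,D]$ and $H$ agree on $\T$ and on $y$.
\end{proof}

Let $n\neq\pm1$. By~\eqref{eqchange} we may identify $y$ with $\vt/(n+1)$.
Then $D$ becomes a derivation of the symmetric tensors on $\hat M$ that
preserves the weight, raises the rank by one and equals $d$ on densities.
Consequently
\begin{equation}\label{eqthomas}
 J(f,g)=\frac1{k!}\,(D^kf)\,g
\end{equation}
satisfies~\eqref{eqtop} and defines a projective rule for every $\la$. Here
$D$ is the symmetrized covariant derivative of the Thomas connection,
and~\eqref{eqthomas} is the standard ordering used in~\cite{Bo,LR}. The
critical weights of those papers come from lifting symbols from $M$ to
$\hat M$. They do not occur here, because long brackets already live on
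$\hat M$.

\subsection{Superdimension $-1$}\label{subsecminus}

For $n=-1$ the form $\vt$ is itself projectively invariant and cannot play
the part of $y$. Instead we eliminate $y$ by forming Rankin--Cohen brackets.
This device comes from the theory of modular forms~\cite{Za}; for related
brackets on ordinary projective manifolds see~\cite{Fox}.

Now $H$ is twice the total degree in $z$ and $y$, whatever the weight. By
Lemma~\ref{lmD}, for any density $f$,
\[
 \p_yD^if=\sum_{l=0}^{i-1}D^{i-1-l}HD^lf=i(i-1)\,D^{i-1}f .
\]
For $i\geq1$ put $m_i=i!\,(i-1)!$ and $f_i=D^if/m_i$. Then $\p_yf_1=0$, and
$\p_yf_i=f_{i-1}$ for $i\geq2$. Define $g_i$ in the same way. Set $C_0=fg$,
$C_1=g\,\nabla f$, and for $j\geq2$
\begin{equation}\label{eqRC}
 C_j(f,g)=\frac1{j!\,N_j}\sum_{i=1}^{j-1}(-1)^{j-i}f_i\,g_{j-i},
 \qquad N_j=\sum_{i=1}^{j-1}\frac1{m_im_{j-i}}>0 .
\end{equation}
The terms of $\p_yC_j$ cancel in pairs. So $C_j(f,g)$ belongs to
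$\T^j_{\mu+\nu}$, and by Lemma~\ref{lmD} it depends only on the projective
class. (For $j=1$ note that $\nabla f=Df$.)

We may compute $C_j$ at $y=0$. There $D^if$ equals $\nabla^if$ plus terms
containing $\nabla^lf$ with $l<i$, whose coefficients do not depend on $\mu$.
The leading parts of $\nabla^if$ and $\nabla^ig$ are $(a+\mu\gamma)^i$ and
$(b+\nu\gamma)^i$. Hence $C_j$ has order $j$, and under $b=-a$, $\nu=-\mu$ its
leading part becomes $(a+\mu\gamma)^j/j!$. Since $\gamma+\vt=\tau$, the
projectively invariant current
\begin{equation}\label{eqminus}
 J(f,g)=\sum_{j=0}^kC_j(f,g)\,\frac{(\mu\vt)^{k-j}}{(k-j)!}
\end{equation}
satisfies~\eqref{eqtop}. This proves Theorem~\ref{thmproj} for $n=-1$.

\subsection{Superdimension $1$}\label{subsecplus}

By Theorem~\ref{thmcanon}, the remaining case follows from the next
statement.

\begin{prop}\label{propplus}
A projective rule of order $k$ and weight $\la$ exists in dimension
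$(q+1)|q$ if and only if a canonical rule of the same order and weight exists
on the line.
\end{prop}

\begin{proof}
Let $W_j$ be the polynomials of a canonical rule on the line. On $M$, let
$W_j^\nabla$ be obtained from $W_j$ by reading $a^rb^s$ as
$\nabla^rf\cdot\nabla^sg$. Put
\[
 J=\sum_jW^\nabla_j\,\frac{\vt^{k-j}}{(k-j)!}.
\]
We know that $k\leq3$, so we may take the $W_j$ from Example~\ref{exlow} or
from~\eqref{eqW3}, \eqref{eqW210}. These satisfy~\eqref{eqtop}. The leading
part of $J$ is obtained from theirs by replacing $a,b,\tau$ with
$a+\mu\gamma$, $b+\nu\gamma$, $\tau-\gamma$, so $J$ satisfies~\eqref{eqtop}
too.

Let a dot denote the variation of the connection in the
direction~\eqref{eqprojchange}, and put $\psi=2\f$. As $n=1$,
formula~\eqref{eqchange} gives $\dot\vt=\psi$ and $\dot\nabla=-(j+\mu)\psi$
on $\T^j_\mu$. By the Leibniz rule,
\begin{align*}
 (\nabla^rf)^{\textstyle\cdot}
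 &=-\sum_{l=0}^{r-1}(l+\mu)\,\nabla^{r-1-l}(\psi\,\nabla^lf)\\
 &=-\sum_{i\geq1}\left[\tbinom r{i+1}+\mu\tbinom ri\right]
 \nabla^{i-1}\psi\cdot\nabla^{r-i}f .
\end{align*}
Comparing with~\eqref{eqL} and using~\eqref{eqline}, we get
\[
 \dot W_j^\nabla=-\sum_{i\geq1}\nabla^{i-1}\psi\cdot(L_iW_j)^\nabla
 =-\psi\,W^\nabla_{j-1}.
\]
This cancels the variation of $\vt$, so $\dot J=0$ at every connection.
Hence $J$ is constant on each projective class.

For the converse we use the functor of Duflo and Serganova~\cite{DS}. Let a
projective rule be given in dimension $(q+1)|q$. After polarization in the
jets of $\G$, its coefficients at the various powers of $\hat w$ form a finite
collection of even $\gl(V)$-equivariant linear maps
\begin{equation}\label{eqmaps}
 \bigotimes_r\bigl(S^{l_r}V^*\otimes S^2V^*\otimes V\bigr)
 \otimes\bigl(S^lV^*\otimes S^jV\bigr)\longrightarrow S^iV .
\end{equation}
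The arguments are derivatives of $\G$ and of $S_j$. The factor $t^\la$ is the
same on both sides and cancels. The rule satisfies
\begin{equation}\label{eqtwo}
\begin{gathered}
 Q_{\G'}(S)=Q_\G(S),\\
 [\lie X,Q_\G(S)]=Q_\G(\lie XS)
 +\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}Q_{\G+\varepsilon\lie X\G}(S).
\end{gathered}
\end{equation}
Expand~\eqref{eqtwo} by the Leibniz rule, compare coefficients in $\p$ and
$\hat w$, and polarize in the jets of $\G,\f,X,S$. We obtain linear relations
between maps that are built by composition and tensor product from the
maps~\eqref{eqmaps}, permutations of factors, the contraction
$V^*\otimes V\to\RR$ and the identity tensor $\RR\to V\otimes V^*$. In
particular, $\dv X$ is a contraction. Written in this way, the relations have
the same form in all dimensions. So does the prescription of the leading
terms in~\eqref{eqrule}.

Choose an odd $\theta\in\gl(V)$ that maps $\RR^{0|q}$ injectively into
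$\RR^{q+1|0}$ and kills $\RR^{q+1|0}$. It acts with square zero on every
tensor space, and the maps~\eqref{eqmaps} commute with it. Pass to the
cohomology $\ker\theta/\operatorname{im}\theta$. The cohomology of $V$ is
$\RR^{1|0}$. By the K\"unneth formula, this linear functor respects tensor
products, duals, permutations, contractions and identity tensors. It also
respects symmetric powers, which are images of symmetrizers.

We thus obtain maps~\eqref{eqmaps} for $\RR^{1|0}$ that satisfy the same
relations. They define a formula~\eqref{eqrule} on the line with the
properties~\eqref{eqtwo}. On the line any two connections are related
by~\eqref{eqprojchange}. So this formula does not depend on $\G$ and commutes
with all vector fields. It is a canonical rule.
\end{proof}

\begin{rem}
In subsection~\ref{subsecder} we used nothing about $P$ except the
law~\eqref{eqP}. So in superdimension $1$, generating operators of all orders
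are given by~\eqref{eqthomas} as soon as the projective class is supplemented
with a field $P$ transforming by this law. On the line, such a field is a
classical projective connection, that is, a Sturm--Liouville potential.
\end{rem}

\section{Applications}\label{secappl}

\subsection{Operators as sequences of long brackets}

Let $M$ carry a projective class, and let $p-q\neq1$. Denote by $Q_k$ the
rule~\eqref{eqthomas} or~\eqref{eqminus}, normalized as in
Lemma~\ref{lmnorm}.

\begin{thm}\label{thmcorr}
For every weight $\la$, each operator of order $\leq N$ in $\V(M)$ is
uniquely of the form
\[
 \D=\sum_{k=0}^NQ_k\bigl(S^{(k)}\bigr),
\]
where $S^{(k)}$ is a $k$-ary long bracket of weight $\la$. Taking the adjoint
multiplies $S^{(k)}$ by $(-1)^k$. In particular, the operators of order
$\leq2m$ with $\D^*=\D$ and $\D(1)=0$ are in one-to-one correspondence with
the sequences $\bigl(S^{(2)},S^{(4)},\dots,S^{(2m)}\bigr)$.
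\end{thm}

\begin{proof}
The bracket $S^{(N)}$ has to be the principal symbol of $\D$. Subtract
$Q_N(S^{(N)})$ and use induction. The statement on adjoints is
Lemma~\ref{lmnorm}. If only even $k$ occur, the same lemma gives
$\D(1)=S^{(0)}$.
\end{proof}

For $m=1$ the projective class drops out, and we are back at the theorem
of~\cite{KV}. For $m\geq2$, a correspondence of this kind restricts to a rule
of order $2m$. So Theorem~\ref{thmcanon} tells exactly when the projective
class can be dispensed with, and Theorem~\ref{thmproj} shows that the
condition $p-q\neq1$ cannot be removed.

The theorem of~\cite{KV} on the pencil through a given operator extends as
well. (For flat projective structures and $\la=0$, compare~\cite{BK1,BK2}.)

\begin{cor}
Let $Q$ be a canonical or projective rule of order $k$ and weight $\la$. For
all $\mu$ with at most $k(k+1)/2$ exceptions, every operator of order $\leq k$
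from densities of weight $\mu$ to densities of weight $\mu+\la$ is the
restriction of $Q(S)$ for a unique $k$-ary long bracket $S$.
\end{cor}

\begin{proof}
Equivariance of~\eqref{eqmaps} under the identity matrix gives
$i=j-l-\sum(l_r+1)$. So the terms of $Q(S)$ containing $S_j$ have degree
$\leq j$ in $\p$, and those of degree $j$ contain neither $\G$ nor derivatives
of $S_j$. Equivariant endomorphisms of $S^jV$ are scalars. Hence these terms
add up to $S_j(x,\p)\chi_j(\hat w)$, where by~\eqref{eqrule} $\chi_j$ is a
monic polynomial of degree $k-j$. In each chart the restriction map is thus
triangular with diagonal entries $\chi_j(\mu)$. These have at most
$\sum_j(k-j)=k(k+1)/2$ roots. For other $\mu$ the local solutions $S$ are
unique, so they glue.
\end{proof}

For the canonical pencil with $k=2$, the exceptions are the singular weights
$0$, $\frac{1-\la}2$, $1-\la$ of~\cite{KV}.

\subsection{Quantization for fixed weights}

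Fix $\mu$ and $\la$. A \emph{natural projectively invariant quantization} of
order $k$ assigns to a symmetric contravariant tensor density on $M$, of rank
$k$ and weight $\la$, an operator from weight $\mu$ to weight $\mu+\la$ with
this principal symbol, naturally and using only a projective class. Leuther
and Radoux~\cite{LR} proved existence for $p-q\neq\pm1$ and non-critical
$\la$. Our constructions cover the two excluded superdimensions.

\begin{cor}
\textup{(1)} If $p-q=-1$, a natural projectively invariant quantization
exists for all orders and all weights.

\textup{(2)} If $p-q=1$ and $k\geq4$, then for no pair of weights is there
such a quantization given by a formula linear in the jets of the symbol and
polynomial in the jets of the connection.
\end{cor}

\begin{proof}
(1) Define the operator by $\int(Q(S)f)\,g=\int S\cdot C_k(f,g)$, with $C_k$
from subsection~\ref{subsecminus}. We showed there that $C_k$ is projectively
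invariant and that its part of degree $k$ in derivatives becomes $a^k/k!$
under $b=-a$. So the principal symbol of $Q(S)$ is $S$.

(2) The second half of the proof of Proposition~\ref{propplus} applies with
$\hat w$ replaced by the number $\mu$. It yields a bilinear differential
operator $(S,f)\mapsto Q(S)f$ between densities on the line, which commutes
with all vector fields and contains the term $Sf^{(k)}$. By Grozman's
theorem~\cite{Gr}, every bilinear differential operator between densities on
the line that commutes with all vector fields has order at most $3$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and Geometry of
Markov Diffusion Operators}, Springer, 2014.

\bibitem{BR} A.~Berele, A.~Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras,
\emph{Adv. Math.} \textbf{64} (1987), 118--175.

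\bibitem{BK1} A.~Biggs, H.~M.~Khudaverdian, Operator pencil passing through a
given operator, arXiv:1301.6625.

\bibitem{BK2} A.~Biggs, H.~M.~Khudaverdian, Operator pencils on the algebra
of densities, arXiv:1402.2883.

\bibitem{Bo} M.~Bordemann, Sur l'existence d'une prescription d'ordre
naturelle projectivement invariante, arXiv:math/0208171.

\bibitem{DS} M.~Duflo, V.~Serganova, On associated variety for Lie
superalgebras, arXiv:math/0509198.

\bibitem{DO} C.~Duval, V.~Ovsienko, Space of second order linear differential
operators as a module over the Lie algebra of vector fields,
\emph{Adv. Math.} \textbf{132} (1997), 316--333.

\bibitem{Fox} D.~J.~F.~Fox, Projectively invariant star products,
arXiv:math/0504596.

\bibitem{Ga} H.~Gargoubi, Sur la g\'eom\'etrie de l'espace des op\'erateurs
diff\'erentiels lin\'eaires sur $\RR$, \emph{Bull. Soc. Roy. Sci. Li\`ege}
\textbf{69} (2000), 21--47.

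\bibitem{GO} H.~Gargoubi, V.~Ovsienko, Space of linear differential operators
on the real line as a module over the Lie algebra of vector fields,
arXiv:dg-ga/9602004.

\bibitem{Ge} J.~George, Projective connections and Schwarzian derivatives for
supermanifolds, and Batalin--Vilkovisky operators, arXiv:0909.5419.

\bibitem{Gr} P.~Ya.~Grozman, Classification of bilinear invariant operators
on tensor fields, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 127--128.

\bibitem{KV} H.~M.~Khudaverdian, Th.~Voronov, On odd Laplace operators.~II,
\emph{Amer. Math. Soc. Transl. Ser.~2} \textbf{212} (2004), 179--205.

\bibitem{LMT} P.~B.~A.~Lecomte, P.~Mathonet, E.~Tousset, Comparison of some
modules of the Lie algebra of vector fields, \emph{Indag. Math.} \textbf{7}
(1996), 461--471.

\bibitem{LO} P.~B.~A.~Lecomte, V.~Ovsienko, Projectively equivariant symbol
calculus, \emph{Lett. Math. Phys.} \textbf{49} (1999), 173--196.

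\bibitem{LR} T.~Leuther, F.~Radoux, Natural and projectively invariant
quantizations on supermanifolds, \emph{SIGMA} \textbf{7} (2011), 034.

\bibitem{MR} P.~Mathonet, F.~Radoux, Projectively equivariant quantizations
over the superspace $\RR^{p|q}$, arXiv:1003.3320.

\bibitem{Se} A.~N.~Sergeev, The tensor algebra of the identity representation
as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$,
\emph{Math. USSR Sb.} \textbf{51} (1985), 419--427.

\bibitem{Th} T.~Y.~Thomas, A projective theory of affinely connected
manifolds, \emph{Math. Z.} \textbf{25} (1926), 723--733.

\bibitem{Za} D.~Zagier, Modular forms and differential operators,
\emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{104} (1994), 57--75.

\end{thebibliography}

\end{document}
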